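\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}

\renewcommand{\H}{\mathrm{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\Fbar}{\bar{\F}_p}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Algebraic points and $\A^1$-curves on log K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
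Bogomolov asked whether every algebraic point of a K3 surface over a number field or a finite field lies on a rational curve. We answer the corresponding question for the complement of an anticanonical divisor in a rational surface, with images of the affine line in place of rational curves. Over a number field the answer is always no, even for integral points. Over a finite field, if the divisor is smooth, it is always yes.
\end{abstract}

\maketitle

\section{Introduction}

A complex K3 surface contains at most countably many rational curves, so most of its points lie on none of them. Over a countable field this argument says nothing, and in 1981 Bogomolov raised the possibility that every algebraic point of a K3 surface over a number field or a finite field lies on a rational curve (see~\cite{BT1}). The same question arises for log K3 surfaces. By a \emph{log K3 surface} we mean here a surface $U=X\setminus D$, where $X$ is a smooth projective rational surface and $D\in\lvert -K_X\rvert$ has simple normal crossings; we do not require $U$ to be simply connected. The part of the rational curves is played by the \emph{$\A^1$-curves}, that is, the images of non-constant morphisms $\A^1\to U$ defined over an algebraic closure of the ground field. They may be singular and of arbitrarily large degree. We prove the following.

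\begin{thm}\label{thm:main}
Let $U=X\setminus D$ be a log K3 surface over $\Qbar$ or over $\Fbar$.
\begin{enumerate}
\item Over $\Qbar$, there are points of $U$ that lie on no $\A^1$-curve. Moreover, there are a number field $L$, a finite set $S$ of places of $L$ and a model of $U$ over $\cO_{L,S}$ for which the $S$-integral points lying on no $\A^1$-curve are Zariski dense.
\item Over $\Fbar$, if $D$ is smooth, then every point of $U$ lies on an $\A^1$-curve.
\end{enumerate}
\end{thm}

If we do not ask for integral points, then the first part extends to a much larger class of surfaces. This class includes the complement of every smooth plane curve of degree at least $3$.

\begin{thm}\label{thm:general}
Let $X$ be a smooth projective surface over $\Qbar$, and let $D$ be a simple normal crossings divisor with $h^0(X,K_X+D)>h^0(X,K_X)$. Then the $\Qbar$-points of $U=X\setminus D$ that lie on no $\A^1$-curve are Zariski dense.
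\end{thm}

The obstruction behind these results is a congruence. An $\A^1$-curve has a single point at infinity. We show that, whenever another of its points reduces modulo a good prime into a suitable component of $D$, the two points have the same reduction. The set of good primes depends only on $(X,D)$, and not on the curve. Congruence conditions above at most three primes can therefore exclude all $\A^1$-curves at once. The conditions are easy to check in examples. For instance, Corollary~\ref{cor:cubes} shows that the solution
\begin{equation}\label{eq:42}
42=(-80538738812075974)^3+80435758145817515^3+12602123297335631^3
\end{equation}
of Booker and Sutherland~\cite{BS} belongs to no non-constant polynomial solution of $x^3+y^3+z^3=42$, of any degree, even with complex coefficients.

Let us recall what is known, starting with projective K3 surfaces. In characteristic zero they all contain infinitely many rational curves; the proof was completed by Chen, Gounelas and Liedtke~\cite{CGL}. Over finite fields, Bogomolov and Tschinkel~\cite{BT1} gave a positive answer to Bogomolov's question for Kummer surfaces of Jacobians, and our proof of Theorem~\ref{thm:main}(2) carries their method over to a generalised Jacobian. Over number fields, Baragar and McKinnon~\cite{BM} obtained a conditional result for a class of elliptic K3 surfaces: if some algebraic point lies on only finitely many rational curves, then some algebraic point lies on none. We know of no projective K3 surface over a number field for which the question has been decided.

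On the logarithmic side, Takahashi~\cite{Takahashi} studied the $\A^1$-curves in the complement of a smooth plane cubic, whose points at infinity are torsion points of the cubic. Chen and Zhu~\cite{CZ} determined which log K3 surfaces contain infinitely many $\A^1$-curves. On such a surface the union of these curves is Zariski dense, and we are not aware of an earlier general result on whether it contains all the algebraic points.

These curves also matter for integral points, since they give polynomial families of solutions, such as those of Lehmer~\cite{Lehmer} for $x^3+y^3+z^3=1$. For this reason the $\A^1$-curves defined over the ground ring are removed in the counting heuristics of Harpaz~\cite{Harpaz} and of Browning and Wilsch~\cite{BW}. Beukers~\cite{Beukers} and Hassett and Tschinkel~\cite{HT} used Pell equations to prove potential density of integral points on the complement of a smooth anticanonical curve in a del Pezzo surface. We use their construction, and show that it can be steered away from all the $\A^1$-curves.

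\begin{remark}
We do not settle Bogomolov's question for projective K3 surfaces, since the argument needs a boundary. For the same reason it says nothing when $D$ is a disjoint union of trees of rational curves. The smoothness hypothesis in Theorem~\ref{thm:main}(2) cannot simply be omitted, as $\Gm^2$ contains no $\A^1$-curve.
\end{remark}

\section{Proofs of the theorems}

Until Section~\ref{sec:finite} we work over $\Qbar$, unless stated otherwise. Let $X$ be a smooth projective surface, $D$ a simple normal crossings divisor on $X$, and $U=X\setminus D$. Choose a number field $k$ over which $X$ and all components of $D$ are defined. For a suitable integer $N$, the surface $X$ has a smooth projective model $\cX$ over $\cO_k[1/N]$ in which the closure of $D$ has relative simple normal crossings. In particular, the closure $\cC$ of each component $C$ of $D$ is smooth with geometrically connected fibres, and no three of these closures have a common point. A finite place of $k$, or of $\Qbar$, is \emph{good} if it does not divide $N$. Reduction at a good place is denoted by a tilde. We will enlarge $k$ and $N$ when convenient.

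By a \emph{cycle} in $D$ we mean a family of distinct components $C_i$, indexed by $\Z/r\Z$ with $r\ge4$, such that $C_i\cdot C_{i+1}=1$ for all $i$ and non-consecutive members are disjoint. A component of $D$ is \emph{essential} if it has positive genus or belongs to a cycle.

If $x\in U(\Qbar)$ lies on an $\A^1$-curve, then there is a non-constant morphism
\begin{equation}\label{eq:f}
f\colon\P^1\to X\qquad\text{with}\qquad f(\A^1)\subset U,\quad f(0)=x.
\end{equation}
We always write $P=f(\infty)$.

\subsection{Reduction of $\A^1$-curves}

The congruence described in the introduction is the following.

\begin{prop}\label{prop:congruence}
Let $f$ be as in~\eqref{eq:f}, and let $C$ be an essential component of $D$. If $\tilde x\in\tilde C$ at some good place of $\Qbar$, then $P$ lies on $C$, and $\tilde P=\tilde x$ at that place.
\end{prop}

To prepare for the proof, fix the place. Complete a field of definition of $f$ there, and let $R$ be the ring of integers in the completed maximal unramified extension. This is a discrete valuation ring with algebraically closed residue field. After blowing up finitely many closed points of $\P^1_R$ we obtain a regular surface $\cR$ on which $f$ extends to a morphism $f\colon\cR\to\cX_R$; see~\cite[Theorem~9.2.7]{Liu}. The components of the special fibre of $\cR$ are projective lines, which meet transversely and form a tree. The closures $\Sigma_0$ and $\Sigma_\infty$ of $0$ and $\infty$ are disjoint sections.

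\begin{lem}\label{lem:contracted}
If $C$ is essential, then no component of the special fibre of $\cR$ maps onto $\tilde C$.
\end{lem}

For a cycle, the proof uses a form of the balancing condition for tropical curves; compare~\cite{NS,GHK}.

\begin{proof}
If $C$ has positive genus then so does $\tilde C$, and the statement is L\"uroth's theorem. Suppose instead that $C$ belongs to a cycle $(C_i)$. Let $T$ be the dual graph of the union of $\Sigma_\infty$ and the special fibre. It is a tree. Since $f(\A^1)\subset U$, we can write
\[
f^*\cC_i=\sum_{E} a_i(E)\,E,\qquad a_i(E)\ge0,
\]
where $E$ runs over the vertices of $T$. For vertices $E$ and $E'$, put
\[
\phi(E,E')=\sum_i a_i(E)\bigl(a_{i+1}(E')-a_{i-1}(E')\bigr).
\]
Shifting the index shows that $\phi(E',E)=-\phi(E,E')$. In particular $\phi(E,E)=0$. So, for every vertex $E\ne\Sigma_\infty$,
\[
\sum_{E'\text{ adjacent to }E}\phi(E,E')=\sum_{E'}\phi(E,E')\,(E'\cdot E)
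=\sum_i a_i(E)\bigl(f^*\cC_{i+1}\cdot E-f^*\cC_{i-1}\cdot E\bigr).
\]
If $a_i(E)>0$ then $E$ maps into $\tilde C_i$, and both intersection numbers in the $i$th term are equal to the degree of this map (zero if it is constant). Hence the sum vanishes.

Removing an edge cuts $T$ into two parts. Add up these vanishing sums over the vertices of the part that does not contain $\Sigma_\infty$. By antisymmetry all terms cancel, except the one belonging to the removed edge. Therefore $\phi(E,E')=0$ whenever $E$ and $E'$ are adjacent.

Now suppose that a component $E$ of the special fibre maps onto $\tilde C_i$. Then $a_i(E)>0$, and $a_j(E)=0$ for $j\neq i$. As $f^*\cC_{i+1}\cdot E>0$, some neighbour $E'$ of $E$ has $a_{i+1}(E')>0$. The point $E\cap E'$ maps into $\cC_i\cap\cC_{i+1}$, and so not into $\cC_{i-1}$. This gives $a_{i-1}(E')=0$, and then $\phi(E,E')=a_i(E)a_{i+1}(E')>0$, a contradiction.
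\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:congruence}]
Write $f^*\cC=Z+m\Sigma_\infty$, where $Z$ is effective and supported on the special fibre. Here $m\ge0$, and $m>0$ if and only if $P\in C$. By hypothesis $\Sigma_0$ meets $f^*\cC$, so it meets a connected component $Z_0$ of $Z$. We give $Z_0$ the multiplicities that it has in $Z$. By Lemma~\ref{lem:contracted}, $f$ contracts $Z_0$ to a point, which must be $\tilde x$. Consequently
\[
0=f^*\cC\cdot Z_0=Z_0^2+m\,(\Sigma_\infty\cdot Z_0).
\]
The pull-back of an ample line bundle has positive degree on the generic fibre of $\cR$, and so also on the special fibre. Thus the support of $Z_0$ is not the whole special fibre, and $Z_0^2<0$ by~\cite[Theorem~9.1.23]{Liu}. It follows that $m>0$ and that $\Sigma_\infty$ meets $Z_0$. These two facts say that $P\in C$ and $\tilde P=\tilde x$.
\end{proof}

\subsection{Points on no $\A^1$-curve}

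The point $P$ in Proposition~\ref{prop:congruence} does not depend on the place. For a cycle this gives an obstruction immediately.

\begin{cor}\label{cor:cycle}
Let $(C_i)$ be a cycle in $D$. If $x\in U(\Qbar)$ reduces into $\tilde C_1$ at one good place and into $\tilde C_3$ at another, then $x$ lies on no $\A^1$-curve.
\end{cor}

\begin{proof}
The point $P$ would lie in $C_1\cap C_3$, which is empty.
\end{proof}

For a component of positive genus we need to control the field of definition of $P$, although we know nothing about that of $f$.

\begin{prop}\label{prop:rational}
Let $C$ be a component of $D$ of positive genus, and suppose that $\Gal(\Qbar/k)$ acts trivially on $\Pic X_{\Qbar}$. Let $v_1,v_2$ be good places of $k$ with different residue characteristics. For $i=1,2$, let $c_i$ be a point of the reduction of $C$ at $v_i$ that is rational over the residue field of $v_i$. Suppose that $x\in U(\Qbar)$ reduces to $c_i$ at every place of $\Qbar$ above $v_i$. Then $P\in C(k)$ for every $f$ as in~\eqref{eq:f}.

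In particular, suppose also that, at some good place, $x$ reduces to a point of $\tilde C$ that is not rational over the corresponding residue field of $k$. Then $x$ lies on no $\A^1$-curve.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:congruence}, the point $P$ lies on $C$ and reduces to $c_i$ at every place above $v_i$. Let $\sigma\in\Gal(\Qbar/k)$. Since $\sigma$ permutes these places and $c_i$ is rational, the same is true of $\sigma P$.

We have $f^*C=m\cdot\infty$ with $m>0$. By the projection formula, the divisor $f_*[\P^1]$ cuts out $mP$ on $C$. Its class in $\Pic X_{\Qbar}$ is fixed by $\sigma$, so $[\sigma P-P]$ is a torsion point of the Jacobian of $C$. This point reduces to zero at the places above $v_1$ and $v_2$, where the Jacobian has good reduction. Its order is therefore a power of each of two different primes, and so it is zero. Because $C$ has positive genus, $\sigma P=P$. The last assertion follows from Proposition~\ref{prop:congruence}.
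\end{proof}

To produce points satisfying these conditions we use a theorem of Moret-Bailly~\cite[Th\'eor\`eme~1.3]{MB}, in the following form. Let $V$ be a smooth, geometrically connected variety over $k$. For each $v$ in a finite set of places, let $L_v/k_v$ be a finite Galois extension, and let $\Omega_v\subset V(L_v)$ be a non-empty open subset stable under $\Gal(L_v/k_v)$. Then there is a point of $V(\Qbar)$ all of whose $k$-conjugates lie in $\Omega_v$, for each of these $v$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose first that $\H^1(X,\cO_X)\ne0$. The Albanese map of $X$ is then non-constant, and contracts every $\A^1$-curve. If its image is a surface, it contracts only finitely many curves. Otherwise, let $\Phi$ be a smooth fibre of its Stein factorisation that is transverse to $D$. Since $K_X+D$ is effective, we have $2g(\Phi)-2+\#(\Phi\cap D)\ge0$, and so $\Phi\cap U$ contains no $\A^1$-curve. In both cases the $\A^1$-curves lie in a proper closed subset, and the theorem holds.

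We may therefore assume that $\H^1(X,\cO_X)=0$. Then $\Pic X_{\Qbar}$ is finitely generated, and after enlarging $k$ the Galois action on it is trivial. The residue sequence and the hypothesis give $\H^0(D,\omega_D)\neq0$, that is, $\H^1(D,\cO_D)\ne0$. So either $D$ has a component of positive genus or its dual graph contains a circuit. It is enough to find a point on no $\A^1$-curve in each dense open subset $V\subset U$ defined over $k$. Note that, by Hensel's lemma, every point of a good reduction of $X$ lifts to a point of $V$ over an unramified extension of the completion with the same residue field as that point.

Suppose that the dual graph contains a circuit. Blow up all the nodes of $D$, and replace $D$ by its reduced total transform; this does not change $U$. A shortest circuit is now a cycle in our sense. Moret-Bailly's theorem provides a point of $V$ to which Corollary~\ref{cor:cycle} applies.

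Suppose that $D$ has a component $C$ of positive genus. Enlarge $k$ so that $C(k)\neq\emptyset$, and choose good places $v_1,v_2,v_3$ with distinct residue characteristics. For $i=1,2$, let $c_i$ be the reduction at $v_i$ of a point of $C(k)$, and let $\Omega_{v_i}\subset V(k_{v_i})$ consist of the points reducing to $c_i$. Let $L_{v_3}/k_{v_3}$ be unramified of large degree, and let $\Omega_{v_3}\subset V(L_{v_3})$ consist of the points whose reduction lies on $\tilde C$ and is not rational over the residue field of $v_3$. Moret-Bailly's theorem and Proposition~\ref{prop:rational} give the required point.
\end{proof}

For rational points of the plane, Proposition~\ref{prop:rational} has two more explicit consequences.

\begin{cor}
Let $C\subset\P^2_\Q$ be a smooth curve of degree at least $3$. When the points of $\P^2(\Q)$ are ordered by height, those lying on an $\A^1$-curve of $\P^2\setminus C$ have density zero.
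\end{cor}

\begin{proof}
Let $B$ be the set of points of $C(\Q)$ of which some positive multiple is cut out on $C$ by a plane curve. Any two points of $B$ differ by a rational torsion point of the Jacobian, so $B$ is finite. By Propositions~\ref{prop:congruence} and~\ref{prop:rational}, a rational point off $C$ that reduces into $\tilde C\setminus\tilde B$ at two good primes lies on no $\A^1$-curve. The proportion of $\P^2(\F_p)$ lying in $\tilde C\setminus\tilde B$ is $1/p+O(p^{-3/2})$, and the sum of these proportions diverges. Rational points are equidistributed in any finite product of the sets $\P^2(\F_p)$. Hence the points satisfying the condition at fewer than two primes have density zero.
\end{proof}

\begin{cor}\label{cor:cubes}
Let $a,b,c$ be integers with $\gcd(a,b,c)=1$. Suppose that $n=a^3+b^3+c^3$ is non-zero and has at least two distinct prime factors other than $3$. If $(a,b,c)$ is a value of a non-constant solution of $x^3+y^3+z^3=n$ in $\mathbb{C}[t]$, then one of $a,b,c$ is divisible by every prime factor $p\ne3$ of $n$.
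\end{cor}

\begin{proof}
We may assume that the value is taken at $t=0$ and, by the Nullstellensatz, that the polynomials have algebraic coefficients. They define an $\A^1$-curve through $(a:b:c)$ in the complement of the Fermat cubic $C\subset\P^2$. Every prime $p\neq3$ is good, and $(a:b:c)$ reduces into $\tilde C$ when $p\mid n$. So $P\in C(\Q)$ by Proposition~\ref{prop:rational}, and one coordinate of $P$ is zero by Fermat's Last Theorem for exponent~$3$. Now apply Proposition~\ref{prop:congruence}.
\end{proof}

In~\eqref{eq:42} only the first of the three integers is even, and it is not divisible by $7$. This proves the claim made in the introduction.

\subsection{Integral points}\label{sec:integral}

From now on $U=X\setminus D$ is a log K3 surface. We record some standard facts, which hold over any algebraically closed field. Every effective anticanonical divisor on $X$ is connected, because $\H^1(X,K_X)=0$. By adjunction, $D$ is either a smooth curve of genus one or a polygon of rational curves.

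Suppose that $D$ is smooth and $X\not\cong\P^2$. Then there is a birational morphism from $X$ to a $\P^1$-bundle $\pi\colon X_0\to\P^1$. At each step of the contraction, the $(-1)$-curve meets the anticanonical curve once, transversely. So $D$ maps isomorphically to an anticanonical curve $C\subset X_0$, which has degree $2$ over $\P^1$, and
\begin{equation}\label{eq:decomp}
U=(X_0\setminus C)\ \sqcup\ (\text{finitely many copies of }\A^1).
\end{equation}
The closure of each of these copies of $\A^1$ meets $D$. If $\mathcal M$ is a line bundle of degree $1$ on the fibres of $\pi$, then $\mathcal M(-C)$ has degree $-1$ on the fibres, and so has no cohomology. Restriction therefore gives an isomorphism
\begin{equation}\label{eq:restrict}
\H^0(X_0,\mathcal M)\xrightarrow{\ \sim\ }\H^0(C,\mathcal M|_C).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
A morphism of varieties over a number field extends to given models after inverting finitely many primes. So it suffices to construct the points as images of integral points under a fixed morphism to $U$.

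\emph{Case 1: $D$ is singular.} By~\cite[Proposition~1.3]{GHK}, after blowing up nodes of $D$ the pair $(X,D)$ is obtained from a smooth projective toric surface with its toric boundary by repeatedly blowing up smooth points of the boundary and taking strict transforms. After blowing up further nodes, we may assume that $D$ is a cycle $(C_i)$. The torus $\Gm^2$ is an open subset of $U$, and the map to the toric surface is an isomorphism near the nodes of $D$. Enlarge $N$ so that this description holds over $\cO_k[1/N]$.

Let $p_1,p_2$ be distinct primes not dividing $N$. Let $\lambda_1$ and $\lambda_2$ be cocharacters in the interiors of the cones corresponding to $C_1\cap C_2$ and $C_3\cap C_4$ respectively. The point $\lambda_1(p_1)\lambda_2(p_2)\in\Gm^2(\Z[1/p_1p_2])$ reduces to the first node above $p_1$ and to the second above $p_2$. By Corollary~\ref{cor:cycle}, it lies on no $\A^1$-curve. In suitable coordinates $\lambda_1(p_1)$ runs through all pairs $(p_1^a,p_1^b)$ with $a,b\ge1$, so these points are Zariski dense.

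\emph{Case 2: $D$ is smooth and $X\not\cong\P^2$.} Take any section $\Sigma$ of $\pi$, and put $e=\Sigma\cdot C$. There is a point $Q\in C$ with $\Sigma|_C\sim eQ$. By~\eqref{eq:restrict}, some member of $\lvert\Sigma\rvert$ is disjoint from $C\setminus\{Q\}$, and its horizontal component is a section $\Sigma'$. Choose a coordinate $t$ on $\P^1$ with $\pi(Q)=\infty$. Trivialise $\pi$ over $\A^1$, with a fibre coordinate $z$ for which $\Sigma'$ is $z=\infty$. The equation of $C$ is then monic quadratic in $z$, and completing the square turns it into $z^2=g(t)$, with $g$ squarefree and non-constant. We obtain a morphism
\[
\{y_1^2-g(t)y_2^2=1\}\longrightarrow X_0\setminus C\subset U,\qquad (t,y_1,y_2)\longmapsto(t,z)=(t,y_1/y_2).
\]

Let $W$ be the open subset of the $(t,z)$-plane on which $z\ne0$ and over which $X\to X_0$ is an isomorphism. Enlarge $k$ so that everything is defined over $k$, the curve $C\cap W$ has a $k$-point, and the Galois action on $\Pic X_{\Qbar}$ is trivial. Enlarge $N$ so that it is even and so that the morphism above and the open immersion $W\subset X$ extend over $\cO_k[1/N]$. Choose good places $v_1,v_2,v_3$ with distinct residue characteristics, and points $c_i$ on the reduction of $C\cap W$ at $v_i$, such that $c_1$ and $c_2$ are rational and $c_3$ is not.

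Let $L/k$ be a finite extension having a place $w_3\mid v_3$ over whose residue field $c_3$ is defined. Let $S_0$ consist of $w_3$ and all places of $L$ above $v_1$ and $v_2$. For $w\in S_0$ above $v_i$, write $c_i=(\tau_w,\zeta_w)$. Let $S$ be the union of $S_0$, the infinite places and the places dividing $N$.

There are infinitely many $t\in\cO_L$ such that $t\equiv\tau_w$ modulo $w$ for all $w\in S_0$ and $g(t)$ is not a square in $L$. Indeed, one further congruence makes $g(t)$ have valuation $1$ at an auxiliary place. Fix such a $t$, and let $M=L(\theta)$ with $\theta^2=g(t)$. Every $w\in S_0$ splits in $M$; let $w'$ be the prime above $w$ at which $\theta\equiv\zeta_w$. Let $\eta$ generate a positive power of the ideal $\prod_{w\in S_0}w'$, and put $\epsilon=\eta/\bar\eta$, where the bar denotes conjugation over $L$. Then $\epsilon$ has norm $1$, is a unit outside $S_0$, and has positive valuation at every $w'$.

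The ring $\cO_{L,S}[\theta]$ has finite index in its normalisation, so it contains $\epsilon^j$ for infinitely many $j>0$. Writing $\epsilon^j=y_1-y_2\theta$ gives a solution of $y_1^2-g(t)y_2^2=1$ in $\cO_{L,S}$, and
\[
\frac{y_1}{y_2}=\theta\,\frac{1+\epsilon^{2j}}{1-\epsilon^{2j}}\equiv\zeta_w\pmod{w'}
\]
for all $w\in S_0$. By Proposition~\ref{prop:rational}, the corresponding point of $U$ lies on no $\A^1$-curve. Different values of $j$ give different points. We have thus found infinitely many such points on each of infinitely many fibres, with $L$ and $S$ fixed, and they are Zariski dense.

\emph{Case 3: $D$ is smooth and $X=\P^2$.} Let $F$ be a cubic form defining $D$. The affine surface $F=1$ is the complement of a smooth plane section in a smooth cubic surface, so Case~2 applies to it. It is a finite \'etale cover of $U$. Since $\A^1_{\Qbar}$ is simply connected, a point of the cover lying on no $\A^1$-curve maps to a point of $U$ with the same property.
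\end{proof}

\subsection{Finite fields}\label{sec:finite}

We now work over $\Fbar$. Let $C$ be a smooth projective curve of genus one, and let $A,B,O$ be distinct points of $C$. Let $G$ be the generalised Jacobian of $C$ with modulus $A+B$. Its points are the divisors of degree zero on $C\setminus\{A,B\}$, modulo the divisors of functions $h$ with $h(A)=h(B)\in\Fbar^\times$. It is an extension of an elliptic curve by $\Gm$, so $G(\Fbar)$ is a divisible torsion group. The next lemma is the analogue for $G$ of a result of Bogomolov and Tschinkel on Jacobians~\cite{BT1,BT2}.

\begin{lem}\label{lem:multiples}
Let $\beta\in G(\Fbar)$. There are infinitely many $Q\in C\setminus\{A,B\}$ such that $n[Q-O]=\beta$ for arbitrarily large odd integers $n$.
\end{lem}

\begin{proof}
Let $\F_q$ be a field of definition for $C,A,B,O$ and $\beta$, and let $m$ be a positive even integer with $m\beta=0$. Let $H\subset G(\F_q)$ be the subgroup of elements killed by a power of $m$. The Galois group of $\F_q$ acts on the $m$-power torsion of $G(\Fbar)$ through a closed subgroup of $\prod_{\ell\mid m}\mathrm{GL}_3(\Z_\ell)$, whose order involves only finitely many primes. For every sufficiently large prime $r$ we therefore have
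\[
G(\F_{q^r})=H\times H_r,
\]
with $\#H_r$ prime to $m$. Let $\rho$ be the projection onto $H$.

If $\chi$ is a non-trivial character of $H$, then $\chi\circ\rho$ defines a ray class character of $C$ over $\F_{q^r}$ with modulus $A+B$, which is non-trivial on classes of degree zero. Its $L$-function, without the Euler factors at $A$ and $B$, is a polynomial of degree at most $2$. By Weil's theorem its inverse roots have absolute value at most $q^{r/2}$; see~\cite[Chapter~9]{Rosen}. Thus
\[
\Bigl\lvert\sum_{Q\in C(\F_{q^r})\setminus\{A,B\}}\chi\bigl(\rho[Q-O]\bigr)\Bigr\rvert\le2q^{r/2}.
\]
By orthogonality, the number of such $Q$ with $\rho[Q-O]=\beta$ is $q^r/\#H+O(q^{r/2})$, which tends to infinity with $r$. For each of them, we can take any $n$ that is congruent to $1$ modulo $m\cdot\#H$ and divisible by $\#H_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Suppose first that $X\not\cong\P^2$. We show that every $x\in U$ lies on an $\A^1$-curve whose closure meets $D$. By~\eqref{eq:decomp}, we may assume that $(X,D)=(X_0,C)$. Let $\Phi$ be the fibre of $\pi$ through $x$. If $\Phi$ meets $C$ in a single point, then it gives the required curve. So suppose that $\Phi\cap C=\{A,B\}$ with $A\neq B$. Since $C$ has genus one, the double cover $C\to\P^1$ is separable and has a ramification point $O$. Let $\Phi_O$ be the fibre through $O$, and let $G$ be as above.

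Choose a section $\Sigma$ of $\pi$ through $x$. The divisor $\Delta=\Sigma|_C$ is disjoint from $A$ and $B$; let $e$ be its degree. If $e$ is odd, apply Lemma~\ref{lem:multiples} to $\beta=[\Delta-eO]$. If $e$ is even, apply it to some $\beta$ with $2\beta=[\Delta-eO]$. In either case we obtain a point $Q$, which we may take not to be a ramification point, and an integer $j>0$ such that
\[
(e+2j)[Q-O]=[\Delta-eO]\quad\text{in }G(\Fbar).
\]
So there is a function $h$ on $C$ with divisor $(e+2j)Q-\Delta-2jO$ and $h(A)=h(B)=1$.

Let $s$ be a section of $\mathcal M=\cO(\Sigma+j\Phi_O)$ with divisor $\Sigma+j\Phi_O$. Then $h\cdot s|_C$ is a section of $\mathcal M|_C$ with divisor $(e+2j)Q$. By~\eqref{eq:restrict}, it extends to a section $s'$ of $\mathcal M$. The sections $s$ and $s'$ agree at $A$ and $B$, and $\mathcal M$ has degree $1$ on $\Phi$, so they agree on all of $\Phi$. In particular, $s'$ vanishes at $x$. The divisor of $s'$ meets $C$ exactly in the point $Q$. It contains no fibre, because $Q$ is not a ramification point. It is therefore a section of $\pi$, and removing $Q$ from it gives an $\A^1$-curve through $x$.

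Finally, let $X=\P^2$, and let $F$ be a cubic form defining $D$. Let $Y\subset\P^3$ be the cubic surface $w^3=F$. It is a finite cover of $\P^2$, and the preimage of $D$ is the plane section $D'=\{w=0\}\cong D$. The surface $Y$ is smooth along the ample curve $D'$, so it has isolated singularities and is normal. If $p\ne3$, then it is smooth. If $p=3$, then $Y\to\P^2$ is purely inseparable, so $Y$ is unirational and cannot be a cone over $D'$. In all cases $Y$ is smooth or has a double point, and hence is rational.

On the minimal resolution $Y'$ of $Y$ we have $-K_{Y'}\sim D'+Z$, where $Z$ is effective and exceptional. Since anticanonical divisors on $Y'$ are connected, $Z=0$. As $K_{Y'}^2=3$, the first part of the proof applies to $(Y',D')$. It gives an $\A^1$-curve through a preimage of $x$ whose closure meets $D'$. This curve is not exceptional, so its image in $U$ is an $\A^1$-curve through $x$.
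\end{proof}

\begin{remark}
Theorem~\ref{thm:main}(2) is not explained by a covering family of $\A^1$-curves, even an inseparable one. For a prime $\ell\ne p$, purity identifies the $\ell$-primary part of $\Br U$ with $\H^1(D,\Q_\ell/\Z_\ell)$, which is non-zero and divisible. For a smooth curve $\Gamma$ over $\Fbar$, the $\ell$-primary part of $\Br(\Gamma\times\A^1)$ vanishes. If there were a dominant morphism $\Gamma\times\A^1\to U$, then restriction and corestriction on function fields would show that its degree kills the first group, which is impossible.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM}
A.~Baragar and D.~McKinnon.
\newblock K3 surfaces, rational curves, and rational points.
\newblock {\em J. Number Theory}, 130:1470--1479, 2010.

\bibitem{Beukers}
F.~Beukers.
\newblock Ternary form equations.
\newblock {\em J. Number Theory}, 54:113--133, 1995.

\bibitem{BT1}
F.~Bogomolov and Yu.~Tschinkel.
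\newblock Rational curves and points on K3 surfaces.
\newblock {\em Amer. J. Math.}, 127:825--835, 2005.

\bibitem{BT2}
F.~Bogomolov and Yu.~Tschinkel.
\newblock Curves in abelian varieties over finite fields.
\newblock {\em Int. Math. Res. Not.}, (4):233--238, 2005.

\bibitem{BS}
A.~R. Booker and A.~V. Sutherland.
\newblock On a question of Mordell.
\newblock {\em Proc. Natl. Acad. Sci. USA}, 118(11), 2021.

\bibitem{BW}
T.~Browning and F.~Wilsch.
\newblock Integral points on cubic surfaces: heuristics and numerics.
\newblock arXiv:2407.16315.

\bibitem{CGL}
X.~Chen, F.~Gounelas, and C.~Liedtke.
\newblock Curves on K3 surfaces.
\newblock {\em Duke Math. J.}, 171:3283--3362, 2022.

\bibitem{CZ}
X.~Chen and Y.~Zhu.
\newblock $\A^1$ curves on log K3 surfaces.
\newblock {\em Adv. Math.}, 313:718--745, 2017.

\bibitem{GHK}
M.~Gross, P.~Hacking, and S.~Keel.
\newblock Mirror symmetry for log Calabi--Yau surfaces~I.
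\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 122:65--168, 2015.

\bibitem{Harpaz}
Y.~Harpaz.
\newblock Geometry and arithmetic of certain log K3 surfaces.
\newblock {\em Ann. Inst. Fourier}, 67:2167--2200, 2017.

\bibitem{HT}
B.~Hassett and Yu.~Tschinkel.
\newblock Density of integral points on algebraic varieties.
\newblock In {\em Rational points on algebraic varieties}, volume 199 of {\em Progr. Math.}, pages 169--197. Birkh\"auser, 2001.

\bibitem{Lehmer}
D.~H. Lehmer.
\newblock On the Diophantine equation $x^3+y^3+z^3=1$.
\newblock {\em J. London Math. Soc.}, 31:275--280, 1956.

\bibitem{Liu}
Q.~Liu.
\newblock {\em Algebraic geometry and arithmetic curves}.
\newblock Oxford University Press, 2002.

\bibitem{MB}
L.~Moret-Bailly.
\newblock Groupes de Picard et probl\`emes de Skolem.~II.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 22:181--194, 1989.

\bibitem{NS}
T.~Nishinou and B.~Siebert.
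\newblock Toric degenerations of toric varieties and tropical curves.
\newblock {\em Duke Math. J.}, 135:1--51, 2006.

\bibitem{Rosen}
M.~Rosen.
\newblock {\em Number theory in function fields}, volume 210 of {\em Graduate Texts in Mathematics}.
\newblock Springer, 2002.

\bibitem{Takahashi}
N.~Takahashi.
\newblock Curves in the complement of a smooth plane cubic whose normalizations are $\A^1$.
\newblock arXiv:alg-geom/9605007.

\end{thebibliography}

\end{document}
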